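# A short algebraic proof of the formal exactness of the k-Dirac complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct the $k$-Dirac complex and prove its formal exactness by elementary algebra. Exactness holds because the complex has length $\binom{k+1}{2}$, while the $\binom{k+1}{2}$ mixed Laplacians form a regular sequence and act trivially on homology. Invariance has to be checked only for the first operator. The proof works in every dimension $N\ge 2k-1$. It gives Salač's theorem when $N$ is even and extends it to odd $N$.

## 1. Introduction

**Known results.** For even $N\ge 2k$, Salač [S1] constructed a complex of invariant differential operators on the Grassmannian of isotropic $k$-planes in $\mathbb C^{N+2k}$. Its first operator lifts the Dirac operator in $k$ vector variables. His main theorem [S1, Theorem 7.14] says that this complex is formally exact.

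His proof takes the Penrose transform of a relative BGG sequence, restricts a Dolbeault double complex to weighted formal neighbourhoods of a fibre, and analyses two spectral sequences. I know of no other proof. For odd $N$, Franek [F] constructed the corresponding operators, and their formal exactness is left open in [S1, S2]. Other singular BGG complexes have been treated by the Penrose transform [PaS] and by Kazhdan–Lusztig theory [MM].

There are also related results over a polynomial ring, where the large symmetry algebra is absent. Sam and Weyman [SW, §4] obtain resolutions with the same terms from a desingularization and Bott's theorem. Sam and Snowden [SS, §4], in infinite rank, use freeness over the enveloping algebra of the Lie superalgebra $E\oplus S^2E$. For $N\ge2k$ such freeness is the Fischer decomposition of Lávička and Souček [LS], proved using Howe duality. I take the idea of using this superalgebra from these works, but use none of their results.

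**What is new.** Sections 3 and 4 construct the invariant complex and prove both exactness statements of Salač's theorem. They use no twistor geometry, sheaf cohomology, spectral sequences or Howe duality. They also give uniqueness of the complex and the case of odd $N\ge 2k-1$, which to my knowledge are new.

Section 5 checks that Salač's operators are nonzero, so that his complex is ours by uniqueness. Only that section involves the Penrose transform, through which his operators are defined.

**Tools.** Sections 3 and 4 use the Poincaré–Birkhoff–Witt theorem, basic properties of Tor for graded modules, and three textbook facts. We write $E_\lambda$ for the Schur module of a vector space $E$, $\lambda'$ for the conjugate partition, and $(x\mid y)$ for Frobenius notation.

* **Pieri's rule** [M, I.5]. $E_\nu\otimes S(E)=\bigoplus E_\lambda$, summed over the $\lambda$ for which $\lambda/\nu$ is a horizontal strip (at most one box in each column).
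* **Littlewood's formula** [M, I.8, Ex. 6]. $\Lambda^t(S^2E)=\bigoplus E_\nu$, summed over $\nu=(\beta_1,\dots,\beta_e\mid\beta_1-1,\dots,\beta_e-1)$ with $\beta_1>\dots>\beta_e>0$ and $\sum\beta_i=t$.
* **Initial monomials** [E, Proposition 15.15]. Nonconstant polynomials with pairwise coprime initial monomials form a regular sequence.

## 2. Statement

Fix $k\ge2$ and $N\ge2k-1$, and put $c=\binom{k+1}2$. Let $E=\mathbb C^k$ have basis $u_i$, and let $V=\mathbb C^N$ have orthonormal basis $v_\alpha$. Identify $\mathfrak g=\mathfrak{so}(E^*\oplus V\oplus E)$ with an exterior square by $(x\wedge y)z=(y,z)x-(x,z)y$. It is graded by
$$\mathfrak g_{-2}=\Lambda^2E,\quad \mathfrak g_{-1}=E\otimes V,\quad \mathfrak g_0=\mathfrak{gl}(E)\oplus\mathfrak{so}(V),\quad \mathfrak g_1=E^*\otimes V,\quad \mathfrak g_2=\Lambda^2E^*.$$
Put $\mathfrak p=\mathfrak g_{\ge0}$, $\mathfrak g_-=\mathfrak g_{<0}$ and $U=U(\mathfrak g_-)$. The algebra $U$ is generated by the elements $X_{i\alpha}=u_i\wedge v_\alpha$, to which we give degree 1. It is free over its central subalgebra $R=S(\mathfrak g_{-2})$. For a $U$-module $M$ write $\overline M=M/\mathfrak g_{-2}M$. Thus $A:=\overline U=\mathbb C[X_{i\alpha}]$ is a polynomial ring. Let $A_+$ be the ideal generated by its variables.

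Let $\Sigma$ be an irreducible module for the Clifford relations $\gamma_\alpha\gamma_\beta+\gamma_\beta\gamma_\alpha=2\delta_{\alpha\beta}$. For even $N$ let $\Sigma_0,\Sigma_1$ be its two halves, in either order. For odd $N$ put $\Sigma_0=\Sigma_1=\Sigma$. These indices are read modulo 2. Let $v_\alpha\wedge v_\beta$ act by $\frac12\gamma_\alpha\gamma_\beta$ for $\alpha\ne\beta$, and let $\mathfrak{gl}(E)$ act by the character $\frac{N-1}2\operatorname{tr}$.

For a partition $a$, let $d(a)$ and $q(a)$ count the boxes on and above the diagonal, respectively. Let $\mathcal S_j$ be the set of self-conjugate partitions with at most $k$ rows and $d(a)+q(a)=j$. It is empty for $j>c$. Define
$$W_a=E_a\otimes\Sigma_{d(a)},\qquad M_j=\bigoplus_{a\in\mathcal S_j}U(\mathfrak g)\otimes_{U(\mathfrak p)}W_a=\bigoplus_{a\in\mathcal S_j}U\otimes W_a,$$
where $\mathfrak g_{>0}$ kills the irreducible $\mathfrak g_0$-module $W_a$. We place $W_a$ in internal degree $|a|$. All $\mathfrak g_0$-maps then preserve internal degree.

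Call a complex of $\mathfrak g$-homomorphisms
$$0\to M_c\xrightarrow{\phi_c}\cdots\xrightarrow{\phi_2}M_1\xrightarrow{\phi_1}M_0$$
*nondegenerate* if $\phi_j(W_a)\ne0$ for all $j\ge1$ and $a\in\mathcal S_j$.

**Theorem.** *Let $k\ge2$ and $N\ge2k-1$.*

1. *A nondegenerate complex exists. It is unique up to rescaling the summands $U\otimes W_a$.*
2. *Both $M_\bullet$ and $\overline M_\bullet$ are exact at every position $j\ge1$.*
3. *For even $N$, Salač's $k$-Dirac complex is dual to this complex.*

**Translation into jets.** Let $N=2n$, so that the hypothesis reads $n\ge k\ge2$. Give $\Sigma_0$ the $\mathfrak{so}(V)$-highest weight $\frac12(1,\dots,1,(-1)^n)$. Then $W_a^*$ is the module $\mathbb V_{\mu_a}$ of [S1].

Differentiation at the origin pairs $U\otimes W_a$ with jets of sections of the associated bundle. Under this pairing, invariant differential operators are the transposes of $\mathfrak g$-homomorphisms [CS, §1.4.10]. By their definitions, Salač's graded jet spaces are
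$$\mathfrak{gr}^i\mathbb V_{\mu_a}=(U_i\otimes W_a)^*,\qquad gr^i\mathbb V_{\mu_a}=(A_i\otimes W_a)^*.$$
His shifted spaces $\mathfrak{gr}^\ell\mathbb V_j[\uparrow]$ and $gr^\ell\mathbb V_j[\uparrow]$ are the sums of these over $a\in\mathcal S_j$, with $i=\ell-q(a)$. Since $i+|a|=\ell+j$, his two sequences
$$\mathfrak{gr}^{m}\mathbb V_0[\uparrow]\to\mathfrak{gr}^{m-1}\mathbb V_1[\uparrow]\to\cdots,\qquad gr^{m}\mathbb V_0[\uparrow]\to gr^{m-1}\mathbb V_1[\uparrow]\to\cdots$$
are dual to the internal degree $m$ parts of $M_\bullet$ and $\overline M_\bullet$. By the Theorem both are exact for every $m\ge0$. This is [S1, Theorem 7.14].

For odd $N$, the same translation applies to $\mathfrak g$-invariant operators on the big cell $\exp\mathfrak g_-$.

## 3. The commutative computation

In this section repeated indices are summed, except in Lemma 2 and in Frobenius coordinates.

Write $C=S(E)\otimes\Lambda(S^2E)=\mathbb C[u_i]\otimes\Lambda[\theta_{ij}]$, where $\theta_{ij}=\theta_{ji}$. Give $S^sE\otimes\Lambda^t(S^2E)$ homological degree $s+t$. Put $\partial_i=\partial/\partial u_i$, and let $\iota_{ij}$ be the odd derivation with $\iota_{ij}\theta_{lm}=\delta_{il}\delta_{jm}+\delta_{im}\delta_{jl}$. Then
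$$\kappa=\theta_{ij}\partial_i\partial_j$$
is a $GL(E)$-equivariant differential of degree $-1$.

The following lemma is due to Józefiak and Weyman [JW]. We include a proof by the Laplacian method, as in [Si, DW].

**Lemma 1.** *We have $H_j(C,\kappa)=\bigoplus_{a\in\mathcal S_j}E_a$. The summand $E_a$ comes from $S^{d(a)}E\otimes\Lambda^{q(a)}(S^2E)$.*

*Proof.* Put $\kappa^*=u_iu_j\iota_{ij}$. Then
$$\kappa\kappa^*+\kappa^*\kappa=\theta_{ij}\iota_{lm}[\partial_i\partial_j,u_lu_m]+2u_iu_j\partial_i\partial_j=2\Omega,$$
where $\Omega=u_iu_j\partial_i\partial_j+2\theta_{il}\iota_{jl}u_j\partial_i+\theta_{ij}\iota_{ij}$. The matrix units of $\mathfrak{gl}(E)$ act by $e_{ij}=u_i\partial_j+\theta_{il}\iota_{jl}$, so
$$e_{ij}e_{ji}-k\,e_{ii}=\Omega-\theta_{il}\theta_{jm}\iota_{jl}\iota_{im}.$$
The last term changes sign under the relabelling $i\leftrightarrow m$, $j\leftrightarrow l$, and so vanishes. By the usual formula for the Casimir eigenvalue, $\Omega$ acts on a constituent $E_\lambda$, with $\lambda=(x\mid y)$, by
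$$\sum_i\lambda_i(\lambda_i+1-2i)=\sum_i\big(x_i(x_i+1)-y_i(y_i+1)\big).\tag{1}$$

By Littlewood and Pieri, the constituents of $C$ arise by adding a horizontal strip to some $\nu=(\beta_1,\dots,\beta_e\mid\beta_1-1,\dots,\beta_e-1)$. Hence $x_i\ge\beta_i\ge y_i$ for $i\le e$. There is at most one further diagonal box, and it has $y_{e+1}=0$.

So (1) is positive unless $x=y$. The isotypic subcomplexes with $\lambda\ne\lambda'$ are therefore acyclic.

If $x=y$, the $\beta_i$ must be the nonzero $x_i$, and this choice does give a horizontal strip. So a self-conjugate $a$ occurs exactly once in $C$, with $t=q(a)$ and $s=d(a)$. It therefore survives in homology. ∎

Put $Q_{ij}=X_{i\alpha}X_{j\alpha}\in A$. These are the symbols of the mixed Laplacians. The next fact is classical, and it is the reason for the bound on $N$.

**Lemma 2.** *The $c$ quadrics $Q_{ij}$, $i\le j$, form a regular sequence.*

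*Proof.* Since $N\ge2k-1$, a change of basis in $V$ gives
$$Q_{ij}=\sum_{|\alpha|<k}x_{i,\alpha}\,x_{j,-\alpha}+(\text{terms in other variables}).$$
Give $x_{i,\alpha}$ the weight $(2i+\alpha)^2$, and give the other variables a very large weight. Choose a graded monomial order that prefers smaller weight in each degree.

The weight $(2i+\alpha)^2+(2j-\alpha)^2$ has its unique minimum at $\alpha=j-i$. So the initial monomial of $Q_{ij}$ is $x_{i,j-i}\,x_{j,i-j}$. Either factor determines $\{i,j\}$, so these monomials are pairwise coprime. ∎

Define left $U$-linear operators on $U\otimes\Sigma$ by
$$\Gamma_i(x\otimes\sigma)=xX_{i\alpha}\otimes\gamma_\alpha\sigma.$$
On the quotient $A\otimes\Sigma$ they satisfy $\Gamma_i\Gamma_j+\Gamma_j\Gamma_i=2Q_{ij}$. Define the $U$-linear, $\mathfrak g_0$-equivariant map
$$\phi_1\colon M_1=E\otimes(U\otimes\Sigma_1)\to M_0=U\otimes\Sigma_0,\qquad u_i\otimes m\mapsto\Gamma_im,$$
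and put $L=\operatorname{coker}\phi_1$.

**Proposition 3.** *As $\mathfrak g_0$-modules, $\operatorname{Tor}_j^A(\overline L,\mathbb C)\cong\bigoplus_{a\in\mathcal S_j}W_a$.*

*Proof.* Consider
$$K_j=\bigoplus_{s+t=j}A\otimes\Sigma_s\otimes S^sE\otimes\Lambda^t(S^2E),\qquad d_K=\varepsilon\,\Gamma_i\partial_i+\tfrac12Q_{il}\iota_{il}-\kappa,$$
where $\varepsilon=(-1)^t$. (This is a Chevalley–Eilenberg differential for $E\oplus S^2E$.)

The first term of $d_K$ anticommutes with the other two and has square $Q_{il}\partial_i\partial_l$. The other two have square zero and anticommutator $-Q_{il}\partial_i\partial_l$. So $K$ is a $\mathfrak g_0$-equivariant complex of free $A$-modules. It has three properties.

* (a) $H_0(K)=\overline L$, because $2Q_{il}=\Gamma_i\Gamma_l+\Gamma_l\Gamma_i$.
* (b) $H_j(K/A_+K)=\bigoplus_{a\in\mathcal S_j}W_a$, by Lemma 1. In particular this vanishes for $j>c$.
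* (c) Each $Q_{il}$ has an $A$-linear null-homotopy, since $d_K\theta_{il}+\theta_{il}d_K=Q_{il}$.

By (a) and (b), it suffices to show that $H_j(K)=0$ for $j>0$. The argument is an easy case of the idea behind the acyclicity lemma [PeS].

List the quadrics as $f_1,\dots,f_c$ and put $K^{(m)}=K/(f_1,\dots,f_m)K$. Lemma 2 gives exact sequences
$$0\to K^{(m-1)}\xrightarrow{f_m}K^{(m-1)}\to K^{(m)}\to0.$$
By (c), $f_m$ is zero on homology. So the connecting map $H_{j+1}(K^{(m)})\to H_j(K^{(m-1)})$ is onto. It follows that $H_j(K)$ is a quotient of $H_{j+c}(K^{(c)})$.

Filter $K^{(c)}$ by the powers of $A_+$. The filtration is finite in each internal degree, where $X,u,\theta$ have degrees $1,1,2$. Its quotients are direct sums of copies of $K/A_+K$. By (b), $H_{j+c}(K^{(c)})=0$ for $j>0$. ∎

## 4. Proof of parts 1 and 2

Say that a $\mathfrak{gl}(E)$-constituent has *type* $\lambda$ if it is $E_\lambda$ twisted by $\frac{N-1}2\operatorname{tr}$. Since $U_i$ is a quotient of $(E\otimes V)^{\otimes i}$, every type in $U_i\otimes W_b$ arises by adding $i$ boxes to $b$. No member of $\mathcal S_j$ contains another. Hence:

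> $(*)$ For $a\in\mathcal S_j$, the type $a$ part of $M_j$ is $W_a$. No type obtained by lowering one entry of $a$ occurs in $M_j$.

**Step 1: $\phi_1$ is a $\mathfrak g$-homomorphism.** We have
$$[u_j^*\wedge v_\beta,\,X_{i\alpha}]=\delta_{ij}\,v_\alpha\wedge v_\beta+\delta_{\alpha\beta}\,e_{ij},$$
where $e_{ij}=u_i\wedge u_j^*$ is a matrix unit. So for $\sigma\in\Sigma_1$,
$$(u_j^*\wedge v_\beta)\sum_\alpha X_{i\alpha}\otimes\gamma_\alpha\sigma=\delta_{ij}\Big(\tfrac12\sum_{\alpha\ne\beta}\gamma_\alpha\gamma_\beta\gamma_\alpha+\tfrac{N-1}2\gamma_\beta\Big)\sigma=0.$$
Thus $\mathfrak g_1$ kills $\phi_1(W_{(1)})$. This suffices, because $\mathfrak g_1$ generates $\mathfrak g_{>0}$.

**Step 2: $L$ is free over $R$.** We use the standard criterion for flatness by lifting relations. Since $M_0$ and $M_1$ are $R$-free,
$$\operatorname{Tor}_1^R(L,\mathbb C)=\operatorname{coker}\big(\ker\phi_1\to\ker\overline\phi_1\big).$$
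The presentation $\overline\phi_1$ of $\overline L$ is minimal, and $\mathcal S_2=\{(2,1)\}$. By Proposition 3, $\ker\overline\phi_1$ is generated by its degree 3 part, which is the irreducible module $W_{(2,1)}$. So it is enough to lift one nonzero element of degree 3.

From $[X_{i\alpha},X_{j\beta}]=\delta_{\alpha\beta}\,u_j\wedge u_i$ we see that $\Gamma_1^2$ is right multiplication by $\sum_\alpha X_{1\alpha}^2$, and that
$$[\Gamma_1^2,\Gamma_2]=2y\,\Gamma_1,\qquad y=u_1\wedge u_2\in\mathfrak g_{-2}.$$
Hence, for $0\ne\sigma\in\Sigma_1$, the element
$$u_1\otimes(\Gamma_1\Gamma_2-2y)\sigma-u_2\otimes\Gamma_1^2\sigma$$
lies in $\ker\phi_1$. It has degree 3, and its reduction has the nonzero component $-u_2\otimes Q_{11}\sigma$. So $\operatorname{Tor}_1^R(L,\mathbb C)=0$. As $L$ is nonnegatively graded, it is $R$-free.

**Step 3: existence and exactness.** Suppose that for some $j\ge1$ we have an exact sequence of $\mathfrak g$-modules
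$$0\to Z\to M_j\xrightarrow{\phi_j}\cdots\xrightarrow{\phi_1}M_0\to L\to0\tag{2}$$
in which no $\phi_i$ kills a generating space $W_a$. Step 1 provides this for $j=1$. By Step 2, the sequence (2) splits over $R$. So it stays exact modulo $\mathfrak g_{-2}$.

By $(*)$, $\ker\phi_i$ contains no type belonging to $\mathcal S_i$, and so it lies in $\mathfrak g_-M_i$. The reduction of (2) is therefore the beginning of a minimal free resolution of $\overline L$. Proposition 3 gives
$$Z/\mathfrak g_-Z=\overline Z/A_+\overline Z\cong\operatorname{Tor}^A_{j+1}(\overline L,\mathbb C)\cong\bigoplus_{a\in\mathcal S_{j+1}}W_a.$$
Choose a $\mathfrak g_0$-stable complement to $\mathfrak g_-Z$ in $Z$. It generates $Z$ over $U$, by induction on degree. We obtain a $U$-linear, $\mathfrak g_0$-equivariant surjection $\phi_{j+1}\colon M_{j+1}\to Z$ that is injective on each $W_a$.

This map is automatically a $\mathfrak g$-homomorphism. Indeed, $\mathfrak g_1\cdot\phi_{j+1}(W_a)\subset Z$ is a quotient of $E^*\otimes V\otimes W_a$, so its types arise by lowering one entry of $a$. By $(*)$ these types do not occur in $M_{j+1}$, hence not in its quotient $Z$. So $\mathfrak g_1$ kills $\phi_{j+1}(W_a)$.

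This extends (2) by one step. At $j=c$ we get $Z=0$. We have constructed a nondegenerate complex satisfying part 2.

**Step 4: uniqueness.** Let $\phi'$ be another nondegenerate complex. The degree 1 part $E\otimes V\otimes\Sigma_0$ of $M_0$ contains $W_{(1)}$ only once, because the weights of $V$ have multiplicity one. So after rescaling, $\phi_1'=\phi_1$.

Suppose that $\phi_j'=\phi_j$, and let $a\in\mathcal S_{j+1}$. Then $\phi'_{j+1}(W_a)$ lies in $\ker\phi_j=\phi_{j+1}(M_{j+1})$. By $(*)$, the type $a$ part of this module is $\phi_{j+1}(W_a)$. By Schur's lemma, the two maps differ on $W_a$ by a nonzero scalar. Rescale and continue. ∎

## 5. Proof of part 3

Let $N=2n$. By uniqueness, we need only check that Salač's complex is nondegenerate. We do this by applying his operators to a plane wave.

### The definition of his operators

We write the definition in [S1, §§5–6] over the big cell $G_-=\exp\mathfrak g_-$. Let $Y$ be the chosen family of maximal isotropic subspaces $z\subset V$, with tautological bundle $\mathcal R$. Put $\mathcal T=E\otimes\mathcal R\subset Y\times\mathfrak g_{-1}$.

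Over $G_-$ the correspondence space is $G_-\times Y$. Left translation identifies homogeneous bundles with pullbacks from $Y$. The fibres of the twistor projection $\eta$ are the sets $g\exp(E\otimes z)\times\{z\}$. The twisted relative de Rham complex consists of the bundles
$$\Lambda^p\mathcal T^*\otimes\mathcal L=\bigoplus_{|\lambda|=p}\mathcal B_\lambda,\qquad \mathcal B_\lambda=E_\lambda^*\otimes\mathcal R_{\lambda'}^*\otimes\mathcal L.$$
Here $\lambda$ fits in a $k\times n$ rectangle, and $\mathcal L$ is the twistor line bundle of weight $(1-2n)\omega_{k+n}$.

The group $\exp(E\otimes z)$ is abelian and acts trivially on the fibre of $\mathcal L$. So the relative differential satisfies
$$\partial_\eta(f\omega)=df|_{\mathcal T}\wedge\omega\tag{3}$$
for holomorphic $f$ on $G_-$ and bundle-valued $(0,*)$-forms $\omega$ on $Y$. Each component of $\partial_\eta$ adds one box to $\lambda$. Put $\delta=(-1)^p\bar\partial$, which anticommutes with $\partial_\eta$.

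By Bott's theorem, $\mathcal B_\lambda$ has cohomology on $Y$ only when $\lambda=a$ is self-conjugate. That cohomology is $W_a^*$, in degree $\binom n2-q(a)$ (see the final remark). Thus $W_a^*$-valued holomorphic functions on $G_-$ are Dolbeault classes $[\alpha]$ on $G_-\times Y$ with values in $\mathcal B_a$.

For $a\in\mathcal S_j$ and $b\in\mathcal S_{j+1}$ with $a\subset b$, the component $D^a_b$ of Salač's differential is defined as follows.

* If $|b|=|a|+1$, then $D^a_b[\alpha]=[(\partial_\eta\alpha)_b]$.
* If $|b|=|a|+2$, solve $\delta\beta=\partial_\eta\alpha$ in the two summands between $a$ and $b$. Then $D^a_b[\alpha]=[(\partial_\eta\beta)_b]$.

These operators are invariant by construction, and (3) shows that they are differential operators.

### Nondegeneracy

**Lemma 4.** *For each $b\in\mathcal S_{j+1}$ there is an $a\in\mathcal S_j$ with $D^a_b\ne0$.*

*Proof.* Put $d=d(b)$. Obtain $a$ from $b$ by removing the last box of row $d$ and its mirror image; these may coincide. Obtain $\nu$ from $b$ by deleting row $d$, that is, by shortening each of the first $b_d$ columns by one box.

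We claim that $a$ and $b$ are the only self-conjugate $\lambda$ for which $\lambda/\nu$ is a horizontal strip. Both qualify, since $\nu\subset a\subset b$. Conversely, any such $\lambda$ satisfies
$$b_i=\nu_i\le\lambda_i=\lambda_i'\le\nu_i'+1=b_i\quad(i<d),$$
$$\lambda_d=\lambda_d'\in\{b_d-1,b_d\},\qquad \lambda_{d+1}\le\nu_d\le d.$$
By the last inequality, $\lambda$ is determined by its first $d$ rows. This proves the claim.

Let $\xi=u_k^*\otimes v_1\in\mathfrak g_{-1}^*$. No maximal isotropic subspace is orthogonal to $v_1$, so $\xi|_{\mathcal T}$ vanishes nowhere. Hence $(\Lambda^\bullet\mathcal T^*\otimes\mathcal L,\ \xi\wedge)$ is an exact sequence of vector bundles on $Y$.

The subgroup $GL_{k-1}\subset GL(E)$ acts on this sequence through $\mathcal T$. Let $B^\bullet$ be the isotypic part of type $(\mathbb C^{k-1})_\nu^*$. By the branching rule, $\mathcal B_\lambda$ contributes to $B^\bullet$ exactly when $\lambda/\nu$ is a horizontal strip. By the claim, exactly two terms, $B^{|a|}$ and $B^{|b|}$, have nonzero cohomology, and it comes from $\mathcal B_a$ and $\mathcal B_b$.

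Break $B^\bullet$ into short exact sequences $0\to Z^p\to B^p\to Z^{p+1}\to0$. Working inwards from both ends, we see that $Z^p$ has no cohomology for $p\le|a|$ or $p>|b|$. So $\xi\wedge$ and inclusion give isomorphisms
$$H^*(Y,B^{|a|})\cong H^*(Y,Z^{|a|+1}),\qquad H^*(Y,Z^{|b|})\cong H^*(Y,B^{|b|}).$$
If $|b|=|a|+1$, the two middle groups coincide. If $|b|=|a|+2$, the connecting map between them is bijective, with inverse $[\delta\beta]\mapsto\pm[\xi\wedge\beta]$.

In either case, the composite sends a nonzero class $[\omega]$ to a nonzero class $[\omega']$. Regard $\xi$ as a homomorphism $G_-\to\mathbb C$. By (3), $\partial_\eta(e^\xi\omega)=e^\xi\,\xi\wedge\omega$, and likewise for $\beta$. So the definition of $D^a_b$ gives
$$D^a_b[e^\xi\omega]=\pm[e^\xi\omega'].$$
This class is nonzero, since its restriction to $\{1\}\times Y$ is nonzero. ∎

This proves part 3, and with it Salač's theorem.

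**Remark.** The definition of Salač's complex presupposes the Bott computation above and the identity $D^2=0$. Here are short proofs of both, so that only definitions are taken from [S1].

(i) The $\rho$-shifted $\mathfrak{so}(V)$-weight of $\mathcal B_\lambda$ is $(\lambda_i'-i+\frac12)_{i\le n}$. For $\lambda=(x\mid y)$, its entries are the numbers $y_i+\frac12$, together with those of $-\frac12,\dots,-n+\frac12$ that are not of the form $-x_i-\frac12$.

By Bott's theorem [BE, Chapter 5], there is cohomology exactly when no two entries sum to zero. Its degree is then the number of pairs with negative sum. Since $y_i<k\le n$, the condition means $x=y$. In that case the absolute values of the entries are $\frac12,\dots,n-\frac12$, exactly $d(\lambda)$ entries are positive, and exactly $\sum y_i=q(\lambda)$ pairs have positive sum. This gives the stated module and degree.

(ii) We use the standard homological perturbation formula. On the Dolbeault complex of each $\mathcal B_\lambda$, choose a map $i$ giving representatives of cohomology classes, a chain projection $\pi$ onto cohomology, and a homotopy $h$ with $1-i\pi=\delta h+h\delta$. Put $T=\partial_\eta(1+h\partial_\eta)^{-1}$, which is a finite sum. Then
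$$\delta T+T\delta+Ti\pi T=0,$$
as one sees on multiplying by $1+\partial_\eta h$ on the left and by $1+h\partial_\eta$ on the right. Hence $(\pi Ti)^2=0$.

The map $\pi Ti$ raises total degree by one and only adds boxes. Its components are therefore $(-1)^{q(b)-q(a)}D^a_b$. Conjugating by the signs $(-1)^{q(a)}$ gives $D^2=0$.
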